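\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\newtheorem{definition}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\pw}{\mathcal P}
\newcommand{\Aut}{\mathcal A}
\newcommand{\uhr}{{\upharpoonright}}

\begin{document}

\begin{center}\Large\bfseries
An Easton-like theorem for the injective and\\ surjective sizes of power sets
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\bfseries Abstract\end{center}
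\begin{quote}\small
Without the Axiom of Choice, $\pw(\kappa)$ has an injective size $h(\kappa)$ and a surjective size $\theta(\kappa)$. We prescribe both functions at once, at all infinite cardinals, in a cofinality-preserving extension of any model of $ZFC+GCH$. The function $h$ has to obey choiceless forms of K\"onig's Theorem and of the Singular Cardinals Hypothesis, and $\theta$ can be any weakly increasing function with $\theta\geq h$. These restrictions are necessary unless the Singular Cardinals Hypothesis fails in an inner model. This extends the theorem of Fernengel and Koepke, where $h(\kappa)=\kappa^{++}$ throughout.

The construction is compatible with Dependent Choice, and no choice of $\theta$ prevents it from preserving measurable cardinals. In contrast, we show that under Dependent Choice no such theorem holds above a strongly compact cardinal.
\end{quote}

\paragraph{Introduction.}
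By Easton's Theorem \cite{E}, monotonicity and K\"onig's Theorem are the only laws that $ZFC$ imposes on the continuum function at regular cardinals. At singular cardinals there are further laws, and violating the Singular Cardinals Hypothesis ($SCH$) requires large cardinals \cite{G}.

In $ZF$, the size of a power set can be measured in two ways:
\begin{align*}
h(\kappa)&:=\min\{\alpha\in\Ord \mid \text{there is no injection }\alpha\to\pw(\kappa)\},\\
\theta(\kappa)&:=\min\{\alpha>0 \mid \text{there is no surjection }\pw(\kappa)\to\alpha\}.
\end{align*}
Under the Axiom of Choice both equal $(2^\kappa)^+$. Apter and Koepke \cite{AK} studied the corresponding injective and surjective failures of $SCH$, and Gitik and Koepke \cite{GK} made $\theta(\aleph_\omega)$ large without using large cardinals. Fernengel and Koepke \cite{FK1} then proved that, over a model of $GCH$, every weakly increasing $F$ with $F(\kappa)\geq\kappa^{++}$ is the $\theta$-function of a cardinal-preserving extension. In \cite{FK2} they added Dependent Choice ($DC$) and the well-orderability of every $[\lambda]^{\aleph_0}$, for sets of uncountable cardinals. In the model of \cite{FK1}, every set of ordinals lies in a $GCH$-preserving extension, so $h(\kappa)=\kappa^{++}$ for all $\kappa$. That paper ends by asking whether large cardinals can be preserved in models of this kind that satisfy $DC$.

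We determine how $h$ and $\theta$ can behave together, and we answer the question about large cardinals positively for measurable cardinals and negatively for strongly compact ones.

Let $\Card$ be the class of infinite cardinals. For $H:\Card\to\Card$ and an uncountable limit cardinal $\kappa$, put $H^-(\kappa):=\sup_{\mu<\kappa}H(\mu)$. A pair of functions $H,F:\Card\to\Card$ is \emph{admissible} if the following hold for all $\kappa$.
\begin{itemize}
\item[(A1)] $H$ and $F$ are weakly increasing, and $\kappa^{++}\leq H(\kappa)\leq F(\kappa)$.
\item[(A2)] $H(\kappa)$ is not the successor of a cardinal of cofinality $\leq\kappa$.
\item[(A3)] If $\kappa$ is singular and $H(\kappa)>H^-(\kappa)$, then
\begin{itemize}
\item[(a)] $\cf H^-(\kappa)=\cf\kappa$ and $H(\kappa)=H^-(\kappa)^{++}$;
\item[(b)] if $\cf\kappa>\omega$ and $H$ is not eventually constant below $\kappa$, then $H(\mu)>H^-(\mu)$ for club many $\mu<\kappa$.
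\end{itemize}
\end{itemize}
Two more conditions govern $DC$ and the measurability of a cardinal $\nu$.
\begin{itemize}
\item[(D)] All values of $H$ and $F$ have uncountable cofinality, and no value of $F$ is the successor of a cardinal of countable cofinality.
\item[(M$_\nu$)] $H(\mu)\leq\nu$ for all $\mu<\nu$, and $H(\nu)=\nu^{++}$.
\end{itemize}

\begin{thm}\label{A}
Let $(H,F)$ be an admissible pair in a ground model $V\vDash ZFC+GCH$. There is a cofinality-preserving extension $N\supseteq V$ with $N\vDash ZF$ such that
\[h^N(\kappa)=H(\kappa)\quad\text{and}\quad\theta^N(\kappa)=F(\kappa)\qquad\text{for all }\kappa\in\Card.\]
Every measurable cardinal $\nu$ of $V$ that satisfies {\rm(M$_\nu$)} remains measurable in $N$. If {\rm(D)} holds, $N$ can be chosen to satisfy $DC$ as well.
\end{thm}

Taking $H(\kappa)=\kappa^{++}$ gives the theorem of \cite{FK1}, now with all measurable cardinals preserved. Taking $H=F$ with successor values gives the patterns of Easton's models. None of the conditions can be relaxed without violating a theorem of $ZF$ or producing large cardinals:

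\begin{thm}\label{B}
Let $N\vDash ZF$ be a cofinality-preserving extension of a model of $ZFC$, and put $H:=h^N$, $F:=\theta^N$. Then the following hold in $N$.
\begin{enumerate}
\item Conditions {\rm(A1)} and {\rm(A2)} hold, and $DC$ implies {\rm(D)}.
\item If every inner model of $ZFC$ satisfies $SCH$, then {\rm(A3)} holds.
\item If $\nu$ is measurable, then {\rm(M$_\nu$)} holds, unless there is an inner model of $ZFC$ in which $\nu$ is measurable and $2^\nu>\nu^+$.
\end{enumerate}
\end{thm}

The exceptions in 2 and 3 have the consistency strength of a cardinal $\kappa$ of Mitchell order $\kappa^{++}$ (\cite{G}, \cite{Mi}).

Call a regular uncountable $\kappa$ \emph{strongly compact} if for every $\mu\geq\kappa$ there is a fine $\kappa$-complete ultrafilter on $[\mu]^{<\kappa}$. Above such a cardinal, the gap between $h$ and $\theta$ closes.

\begin{thm}\label{C}
Let $N\vDash ZF+DC$ be a cofinality-preserving extension of a model of $ZFC$, and let $\kappa$ be strongly compact in $N$. Then the following hold in $N$ for every cardinal $\lambda\geq\kappa$.
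\begin{enumerate}
\item $\theta(\lambda)\leq\max\{\theta(\kappa),h(\lambda)\}^+$.
\item If $h(\lambda)$ is regular and greater than $\theta(\kappa)$, then $\theta(\lambda)=h(\lambda)$.
\item If $\lambda$ is singular and $\theta(\mu)\leq\lambda$ for all $\mu<\lambda$, then $\theta(\lambda)=\lambda^{++}$.
\end{enumerate}
\end{thm}

Several of our tools come from earlier work. Mapping $\pw(\kappa)$ onto an ordinal through a partition into ``clouds'' is the method of \cite{GK} and \cite{FK1}. Generic maps from a set of Cohen generics onto an ordinal go back to Monro \cite{Mo}, and symmetric models that keep only short sequences of Cohen reals go back to Truss \cite{T}. Karagila and Ryan-Smith \cite{KR} prescribed both sizes for specially constructed sets. Preserving measures by fusion is an idea from \cite{FT} and \cite{FM}. Theorem \ref{C} builds on Solovay's proof of $SCH$ above a strongly compact cardinal \cite{So} and on Ketonen's work \cite{Ke}.

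After the preliminaries in section 1, we define the forcing in section 2 and its symmetries in section 3. Section 4 verifies $ZF$ and $DC$, section 5 computes $h$ and $\theta$, and section 6 treats measurable cardinals, completing the proof of Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in section 7. Section 8 discusses what remains open.

\section{Notation and Facts about Class Forcing.}

In sections 1--6, $V$ is a countable transitive model of $ZFC+GCH$. Classes, including $H$ and $F$, are definable over $V$ with parameters, and a generic filter meets all dense classes. Our general reference is \cite{J}.

The conditions of our class forcing $\PP$ will be partial functions, ordered by reverse inclusion. Each point of their domains has a cardinal as its \emph{height}. We write $p^{\leq\chi}$ and $p^{>\chi}$ for the parts of $p$ of height $\leq\chi$ and $>\chi$, and use the same notation for other objects. Each $\PP^{\leq\chi}$ will be a set, with $\PP\cong\PP^{\leq\chi}\times\PP^{>\chi}$.

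We will have a group $\Aut$ of height-preserving automorphisms, each coded by a set, and a normal family of subgroups $\Fix(s)$. A name is \emph{supported by} $s$ if it is fixed by $\Fix(s)$. As usual, $HS$ is the class of hereditarily supported names. For a generic filter $G$, let $N:=\{\dot x^G\mid\dot x\in HS\}$.

Every name is a $\PP^{\leq\chi}$-name for some $\chi$, and $G^{\leq\chi}$ is generic for $\PP^{\leq\chi}$. So the forcing relation for atomic formulas comes from set forcing and is definable. The usual recursion, with quantifiers ranging over $HS$, extends it to a definable relation $\Vdash$ for each formula about $N$. This relation satisfies the truth lemma and the symmetry lemma
\[p\Vdash\varphi(\dot x)\iff\pi p\Vdash\varphi(\pi\dot x)\qquad(\pi\in\Aut);\]
see \cite{HPS} for a general account. The $\Aut$-orbit of a name is a set, since automorphisms preserve heights and ranks of names. For a set $X$ of names, $X^\bullet:=\{(\dot x,\emptyset)\mid\dot x\in X\}$. Canonical names for pairs and sequences are marked in the same way.

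\section{The forcing.}

Fix an admissible pair $(H,F)$. Let $\eta:=\omega_1$ if (D) holds, and $\eta:=\omega$ otherwise. By $GCH$, (A1) and (A2), for all $\kappa\in\Card$ and all cardinals $\lambda$,
\begin{equation}\label{arith}
\begin{gathered}
\lambda<H(\kappa)\ \Rightarrow\ (\kappa+\lambda)^\kappa<H(\kappa),\qquad
\lambda<F(\kappa)\ \Rightarrow\ \lambda^{<\eta}<F(\kappa),\\
\cf H(\kappa)\geq\eta,\qquad\cf F(\kappa)\geq\eta.
\end{gathered}
\end{equation}

The forcing has three parts. The \emph{blocks} add long sequences of Cohen sets and are responsible for $h$. The \emph{columns} add $\eta$ Cohen subsets to $\omega$ and to each successor cardinal. The \emph{labels} attach ordinals below $F(\kappa)$ to the germs of the columns at $\kappa$ and are responsible for $\theta$.

\begin{definition}
There are three kinds of \emph{coordinates}:
\begin{itemize}
\item \emph{block coordinates} $b(\delta,\zeta,i)$, for $\delta$ regular, $\zeta<H(\delta)$ and $i<\delta$;
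\item \emph{column coordinates} $c(\delta,n,i)$, for $\delta=\omega$ or $\delta$ a successor cardinal, $n<\eta$ and $i<\delta$;
\item \emph{label coordinates} $l(\kappa,\lambda,n)$, for $\kappa,\lambda\in\Card$ with $\lambda<F(\kappa)$, and $n<\eta$.
\end{itemize}
The first entry of a coordinate is its height. We call $n$ its \emph{column}, and $(\delta,\zeta)$ the \emph{index} of $b(\delta,\zeta,i)$.

A condition $p\in\PP$ is a function on a set of coordinates. It takes values in $\lambda$ at $l(\kappa,\lambda,n)$ and values in $2$ at block and column coordinates, and $\dom p$ satisfies:
\begin{itemize}
\item for each regular $\nu$, it has fewer than $\nu$ block coordinates of height $\leq\nu$;
\item for each $\delta$, it has fewer than $\delta$ column coordinates of height $\delta$;
\item it involves fewer than $\eta$ columns and has fewer than $\eta$ label coordinates.
\end{itemize}
\end{definition}

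Restrictions of conditions are conditions. Two conditions are compatible if and only if their union is a function, and then the union is a condition. Fix a generic filter $G$. The labels collapse cardinals in $V[G]$, but a set of ordinals in $N$ will depend only on a harmless part of $G$, which we now describe.

\begin{definition}
A set $S$ of indices is \emph{small} if
\begin{itemize}
\item[\rm(S1)] $|S^{\leq\kappa}|<H(\kappa)$ for every $\kappa\in\Card$;
\item[\rm(S2)] for every inaccessible $\nu$, the heights below $\nu$ that occur in $S$ are bounded in $\nu$, and if $H(\nu)=\nu^{++}$, then $\nu$ does not occur as a height in $S$.
\end{itemize}
A \emph{support} is a triple $s=(K,L,S)$, where
\begin{itemize}
\item $K=\{(\kappa,n)\mid n\in E,\ \kappa\in\Card,\ \kappa\leq\chi_n\}$ for some $E\in[\eta]^{<\eta}$ and cardinals $\chi_n$;
\item $L$ is a set of fewer than $\eta$ pairs $(\kappa,\lambda)$ of infinite cardinals with $\lambda<F(\kappa)$;
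\item $S$ is a small set of indices.
\end{itemize}
The \emph{height} of $s$ is the supremum of the first entries of the pairs in $K\cup L\cup S$. The set $[s]$ consists of the $b(\delta,\zeta,i)$ with $(\delta,\zeta)\in S$, the $c(\delta,n,i)$ with $(\delta,n)\in K$, and the $l(\kappa,\lambda,n)$ with both $(\kappa,\lambda)\in L$ and $(\kappa,n)\in K$.

Let $\PP_s:=\{p\in\PP\mid\dom p\subseteq[s]\}$ and $G_s:=G\cap\PP_s$. Let $\QQ_s$ be the set of conditions in $\PP_s$ without label coordinates.
\end{definition}

The filter $G_s$ is generic for $\PP_s$. The componentwise union $s\cup r$ of two supports is a support. By \eqref{arith}, any fewer than $\eta$ supports are contained in a single one.

The next lemma is the only place where (A3) enters the construction.

\begin{lem}\label{small}
For $\kappa\in\Card$ and every cardinal $\lambda<H(\kappa)$, there is a small set $S$ with $\lambda\leq(\kappa+|S^{\leq\kappa}|)^\kappa$.
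\end{lem}

\begin{proof}
If $\lambda\leq\kappa^+$, take $S=\emptyset$. Assume $\lambda>\kappa^+$. If $\lambda<H(\delta)$ for some regular $\delta\leq\kappa$, then $H(\delta)>\delta^{++}$, so $\{\delta\}\times\lambda$ is small and suffices.

Otherwise $\kappa$ is singular and $\sigma:=H^-(\kappa)\leq\lambda<H(\kappa)$. By (A3)(a), $\cf\sigma=\cf\kappa$ and $\lambda\leq\sigma^+=\sigma^\kappa$. So it is enough to find a small set of size $\sigma$ with all heights below $\kappa$. We take
\[S:=\bigcup_{j<\cf\kappa}\{\kappa_{j+1}^+\}\times\lambda_j,\]
where $(\kappa_j)$ is an increasing continuous sequence of cardinals cofinal in $\kappa$ with $\kappa_0>\cf\kappa$, and $(\lambda_j)$ is an increasing sequence of cardinals cofinal in $\sigma$. Any such set satisfies (S2), and it satisfies (S1) at all $\mu\geq\kappa$. We choose the sequences so that (S1) also holds at all $\mu<\kappa$.

If $H$ is eventually constant below $\kappa$, arrange that $H(\kappa_0)=\sigma$. Then for $\mu<\kappa$, the set $S^{\leq\mu}$ is empty or has size less than $\sigma=H(\mu)$.

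If not, arrange that $H(\kappa_j)<H(\kappa_{j+1})$ for all $j$ and, using (A3)(b), that $H^-(\kappa_j)<H(\kappa_j)$ for limit $j$. Put $\lambda_j:=H(\kappa_j)$. Given $\mu<\kappa$, let $m$ be least with $\kappa_{m+1}^+>\mu$. If $m=0$, then $S^{\leq\mu}$ is empty. Otherwise $\kappa_m\leq\mu$, and $|S^{\leq\mu}|$ is $H(\kappa_j)$ if $m=j+1$, and $H^-(\kappa_m)$ if $m$ is a limit. In both cases it is less than $H(\kappa_m)\leq H(\mu)$.
\end{proof}

For every $\kappa\in\Card$, the forcing $\QQ_s^{>\kappa}$ is closed under unions of decreasing sequences of length $<\kappa^+$. Since the columns have full support, we also have fusion at inaccessible cardinals.

\begin{lem}\label{fusion}
Let $\nu$ be inaccessible. Suppose that a decreasing sequence $(u_\mu\mid\mu\in\Card\cap\nu)$ in $\QQ_s$ is built by taking unions at limit cardinals, and that $u_{\mu^+}$ adds to $u_\mu$ only column coordinates of height $>\mu$ and block coordinates of height $>\nu$. Then all these unions, and the union of the whole sequence, are conditions.
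\end{lem}

\begin{proof}
Let $\delta\leq\nu$ be the height of a column coordinate, so $\delta$ is $\omega$ or a successor cardinal. The part of height $\delta$ changes only at stages $\mu<\delta$, and there are fewer than $\delta$ such cardinals $\mu$. The block part of height $\leq\nu$ never changes. Above $\nu$ we use the closure of $\QQ_s^{>\nu}$.
\end{proof}

\begin{lem}[Reduction Lemma]\label{red}
Let $\kappa\in\Card$, and let $(D_i\mid i<\kappa)\in V$ be a sequence of dense open subsets of $\PP_s$. There are $q\in G_s$ and a set $Z\subseteq\QQ_s^{\leq\kappa}$ in $V$ with $|Z|\leq\kappa$ such that for every $i<\kappa$, some $z\in Z\cap G$ has $z\cup q\in D_i$.
\end{lem}

\begin{proof}
Say that $(q,Z)$ \emph{reduces} a dense open set $D$ if $\{z\cup q\mid z\in Z\}\cap D$ is predense below $q$. This remains true when $q$ is strengthened or $Z$ is enlarged. It suffices to find, below any $p\in\PP_s$, a condition $q$ and a set $Z$ as in the statement such that $(q,Z)$ reduces every $D_i$. As $[s]$ has fewer than $\eta$ label coordinates, we may assume that $p$ is defined at all of them. We can then ignore the labels and work in $\QQ_s$.

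\emph{Case 1: $\kappa$ is $\omega$ or a successor cardinal.} We also arrange that $q^{\leq\kappa}=p^{\leq\kappa}$. Conditions in $\QQ_s^{\leq\kappa}$ have size $<\kappa$, and $\kappa^{<\kappa}=\kappa$. By the $\Delta$-system lemma, $\QQ_s^{\leq\kappa}$ has the $\kappa^+$-chain condition. For a single dense open set $D$, choose recursively pairwise incompatible $z_j\leq p^{\leq\kappa}$ in $\QQ_s^{\leq\kappa}$ and decreasing $u_j\leq p^{>\kappa}$ in $\QQ_s^{>\kappa}$ with $z_j\cup u_j\in D$. Continue until the $z_j$ form a maximal antichain below $p^{\leq\kappa}$, which happens before stage $\kappa^+$. Then $p\cup\bigcup_ju_j$ and the set of the $z_j$ reduce $D$. By closure, we can repeat this for all the $D_i$.

\emph{Case 2: $\kappa$ is singular.} Take successor cardinals $\kappa_j>\cf\kappa$ for $j<\cf\kappa$, increasing and cofinal in $\kappa$. At stage $j$, apply Case 1 at $\kappa_j$ to $(D_i\mid i<\kappa_j)$. Only heights above $\cf\kappa$ are changed, so the unions at limit stages and at the end are conditions. Let $Z$ be the union of the sets obtained.

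\emph{Case 3: $\kappa$ is inaccessible.} Write $\QQ_s=\mathbb A\times\mathbb B$, where $\mathbb A$ is the part on the block coordinates of height $\leq\kappa$. Conditions in $\mathbb A$ have size $<\kappa$, and Case 1 applies to $\mathbb B$. Write $p=a_*\cup u_\omega$ accordingly. Let $M$ be an elementary submodel of a large enough initial segment of $V$ that contains $s$, $p$, $\mathbb A$, $\mathbb B$ and $(D_i\mid i<\kappa)$, has size $\kappa$, includes $\kappa$, and is closed under sequences of length $<\kappa$. List $\kappa\times(\mathbb A\cap M)$ as $((i_\mu,a_\mu)\mid\mu\in\Card\cap\kappa)$. Each set
\[B_\mu:=\{u\in\mathbb B\mid\exists a\leq a_\mu\ \ a\cup u\in D_{i_\mu}\}\]
is dense open in $\mathbb B$ and belongs to $M$.

Given $u_\mu\in M$, apply Case 1 at $\mu^+$ inside $M$. This gives $u_{\mu^+}\leq u_\mu$, changed only above $\mu^+$, and a set $Z_\mu\subseteq\mathbb B^{\leq\mu^+}$ of size $\leq\mu^+$ such that $(u_{\mu^+},Z_\mu)$ reduces $B_\mu$. We may assume that $z\cup u_{\mu^+}\in B_\mu$ for all $z\in Z_\mu$. As $Z_\mu\subseteq M$, each $z\in Z_\mu$ has a witness $a_{\mu,z}\in M$ with $a_{\mu,z}\leq a_\mu$ and $a_{\mu,z}\cup z\cup u_{\mu^+}\in D_{i_\mu}$. At limit cardinals take unions. They are conditions by Lemma \ref{fusion} and belong to $M$ by closure. Put
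\[q:=a_*\cup\bigcup_\mu u_\mu,\qquad Z:=\{a_{\mu,z}\cup z\mid\mu\in\Card\cap\kappa,\ z\in Z_\mu\}.\]

Let $a\cup u\leq q$ with $a\in\mathbb A$ and $u\in\mathbb B$, and let $i<\kappa$. Since $a\cap M\in M$, there is $\mu$ with $(i_\mu,a_\mu)=(i,a\cap M)$. Some $z\in Z_\mu$ is compatible with $u$. Since $a\cap M\subseteq a_{\mu,z}\subseteq M$, the condition $a_{\mu,z}$ is compatible with $a$. So $a_{\mu,z}\cup z\cup q$ is a member of $D_i$ compatible with $a\cup u$.
\end{proof}

\begin{cor}\label{mild}
Let $s=(K,L,S)$. The model $V[G_s]$ has the same cofinalities as $V$. Every subset of $\kappa\in\Card$ in $V[G_s]$ has a name consisting of at most $\kappa$ pairs $(\check\imath,z)$ with $i<\kappa$ and $z\in\QQ_s^{\leq\kappa}$. Moreover,
\[(2^\kappa)^{V[G_s]}=\big((\kappa+|S^{\leq\kappa}|)^\kappa\big)^V.\]
\end{cor}

\begin{proof}
Given a name for a function $f:\kappa\to\Ord$, apply Lemma \ref{red} to the sets of conditions deciding $f(i)$. This covers $\rg f$ by a set of size $\leq\kappa$ in $V$, so cofinalities are preserved.

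Given a name $\dot X$ for a subset of $\kappa$, apply the lemma to the sets of conditions deciding $\check\imath\in\dot X$. Then $\{(\check\imath,z)\mid z\in Z,\ z\cup q\text{ forces }\check\imath\in\dot X\}$ is a name for the same set. Conditions in $\QQ_s^{\leq\kappa}$ have size $\leq\kappa$, so counting these names gives the upper bound on $2^\kappa$. The indices in $S^{\leq\kappa}$ give distinct Cohen sets, all of them subsets of $\kappa$. As $(2^\kappa)^\kappa=2^\kappa$, the lower bound follows.
\end{proof}

\section{Symmetric names.}

\begin{definition}
An element $\pi\in\Aut$ consists of
\begin{itemize}
\item permutations $\pi_\kappa$ of $\eta$ for $\kappa\in\Card$, such that for every uncountable limit cardinal $\kappa$ and every $n<\eta$, we have $\pi_\mu(n)=\pi_\kappa(n)$ for all sufficiently large cardinals $\mu<\kappa$;
\item permutations $\sigma_\delta$ of $H(\delta)$ for regular $\delta$;
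\item permutations $\tau_a$ of $\lambda$ for the label coordinates $a=l(\kappa,\lambda,n)$.
\end{itemize}
Only set many of these may differ from the identity. Also, there must be $E(\pi)\in[\eta]^{<\eta}$ such that each $\pi_\kappa$ is the identity outside $E(\pi)$, and $\tau_a$ is the identity unless the column of $a$ is in $E(\pi)$.

On coordinates, $\pi$ acts by
\begin{gather*}
b(\delta,\zeta,i)\mapsto b(\delta,\sigma_\delta(\zeta),i),\qquad c(\delta,n,i)\mapsto c(\delta,\pi_\delta(n),i),\\
l(\kappa,\lambda,n)\mapsto l(\kappa,\lambda,\pi_\kappa(n)).
\end{gather*}
On conditions, it acts by $(\pi p)(\pi a):=\tau_a(p(a))$, where $\tau_a$ is the identity for block and column coordinates.

For $s=(K,L,S)$, let $\Fix(s)$ consist of those $\pi$ with $\pi_\kappa(n)=n$ for $(\kappa,n)\in K$, with $\sigma_\delta(\zeta)=\zeta$ for $(\delta,\zeta)\in S$, and with $\tau_{l(\kappa,\lambda,n)}$ the identity for all $(\kappa,\lambda)\in L$ and all $n<\eta$.
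\end{definition}

These requirements are preserved by composition and inverses, so $\Aut$ is a group of automorphisms of $\PP$. The subgroup $\Fix(s)$ fixes every condition in $\PP_s$, and $\Fix(s\cup r)=\Fix(s)\cap\Fix(r)$.

To check normality, let $\pi\in\Aut$ and $s=(K,L,S)$. Put $s':=(K',L,\pi[S])$, where $K'$ consists of the pairs $(\kappa,n)$ such that $\kappa$ is at most the height of $s$, and $n$ is in $E(\pi)$ or is a column of $K$. We claim that $\pi^{-1}\rho\pi\in\Fix(s)$ for every $\rho\in\Fix(s')$. This is clear for $K$ and $S$. Consider $l(\kappa,\lambda,n)$ with $(\kappa,\lambda)\in L$. The map $\rho$ changes no values at the labels of type $(\kappa,\lambda)$. If $n\in E(\pi)$, then $\rho_\kappa$ fixes $\pi_\kappa(n)$, so the changes of value made by $\pi$ and $\pi^{-1}$ cancel. If $n\notin E(\pi)$, then $\rho_\kappa(n)\notin E(\pi)$, so neither changes the value. This proves the claim, and so $HS$ is closed under $\Aut$.

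\begin{lem}\label{hom}
If $p\uhr[s]$ is compatible with $q$, then there is $\pi\in\Fix(s)$ such that $\pi p$ is compatible with $q$. Consequently, if $p\Vdash\varphi$ and the names in $\varphi$ are supported by $s$, then $p\uhr[s]\Vdash\varphi$.
\end{lem}

\begin{proof}
Let $s=(K,L,S)$, let $\chi$ bound the heights in $p$, and let $E$ be the set of columns occurring in $p$, $q$ or $K$. Fix an injection $n\mapsto n'$ from $E$ into $\eta\setminus E$. For $\kappa\leq\chi$, let $\pi_\kappa$ exchange $n$ and $n'$ for every $n\in E$ with $(\kappa,n)\notin K$. A given $n$ is exchanged on an interval of the form $(\chi_n,\chi]$ or $[\omega,\chi]$, so the requirement at limit cardinals holds.

For regular $\delta\leq\chi$, let $\sigma_\delta$ fix the indices in $S$ and move the other indices of height $\delta$ used by $p$ to indices not used by $q$. There is room for this by (S1).

Finally, if $a=l(\kappa,\lambda,n)\in\dom p\cap\dom q$ with $(\kappa,n)\in K$ and $(\kappa,\lambda)\notin L$, let $\tau_a$ exchange $p(a)$ and $q(a)$. All other components of $\pi$ are the identity.

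Then $\pi\in\Fix(s)$. Every coordinate of $p$ outside $[s]$ either ends up outside $\dom q$, or stays fixed and receives the value that $q$ gives it. So $\pi p$ is compatible with $q$.

For the last statement, if some $q\leq p\uhr[s]$ forced $\neg\varphi$, then the condition $\pi p$, which forces $\varphi$, would be compatible with it.
\end{proof}

\section{The symmetric submodel.}

\begin{lem}[Approximation Lemma]\label{approx}
Each $V[G_s]$ is included in $N$, and each set of ordinals in $N$ belongs to some $V[G_s]$. Hence $N$ has the same cardinals and cofinalities as $V$.
\end{lem}

\begin{proof}
Every $\PP_s$-name is hereditarily supported by $s$. If $\dot X\in HS$ is supported by $s$ and $\dot X^G\subseteq\alpha$, then Lemma \ref{hom} gives
\[\dot X^G=\{\xi<\alpha\mid\exists u\in G_s\ \ u\Vdash\check\xi\in\dot X\}\in V[G_s].\]
The last statement now follows from Corollary \ref{mild}.
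\end{proof}

\begin{prop}\label{zf}
$N\vDash ZF$.
\end{prop}

\begin{proof}
The class $N$ is transitive and includes $V$. Given Separation, Pairing and Union follow from the usual names. For the remaining axioms, fix $X=\dot X^G$ with $\dot X\in HS$. Choose $\chi$ such that $\dot X$, the parameters of the formula $\varphi$ under consideration, and all members of $\dom\dot X$ have supports of height $\leq\chi$.

\emph{Separation.} The name
\[\{(\dot x,p)\in\dom\dot X\times\PP^{\leq\chi}\mid p\Vdash\dot x\in\dot X\wedge\varphi(\dot x)\}\]
is supported by any common support of $\dot X$ and the parameters. By Lemma \ref{hom}, its value is $\{x\in X\mid N\vDash\varphi(x)\}$.

\emph{Collection.} For each $(\dot x,p)\in\dom\dot X\times\PP^{\leq\chi}$ with $p\Vdash\exists y\,\varphi(\dot x,y)$, choose in $V$ a condition $p'\leq p$ and a name $\dot y\in HS$ with $p'\Vdash\varphi(\dot x,\dot y)$. Let $B$ be the union of the orbits of the chosen names. Then $B^\bullet\in HS$.

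Suppose that $\dot x\in\dom\dot X$, and that some $q$ forces that $\varphi(\dot x,y)$ has a solution $y$, but none in $B^\bullet$. Let $s$ be a support of $\dot x$ and the parameters, of height $\leq\chi$. By Lemma \ref{hom}, a pair $(p',\dot y)$ was chosen for $(\dot x,q\uhr[s])$. Since $p'\uhr[s]$ is compatible with $q$, there is $\pi\in\Fix(s)$ such that $\pi p'$ is compatible with $q$. But $\pi p'\Vdash\varphi(\dot x,\pi\dot y)$ and $\pi\dot y\in B$, a contradiction.

\emph{Power Set.} Let $B$ be the union of the orbits of the members of $\dom\dot X$. Take a cardinal $\nu\geq\chi$ with $\nu\geq|\dom\dot X\times\PP^{\leq\chi}|$. We show that every $Y\subseteq X$ in $N$ has a name in $HS$ that is a subset of $B\times\PP^{\leq\nu}$. These names form an $\Aut$-invariant set, so Separation then yields the power set of $X$.

Let $\dot Y\in HS$ be a name for $Y$, supported by $s$. For $\dot x\in\dom\dot X$ and $p\in\PP^{\leq\chi}$ with $\dom p\cap[s]=\emptyset$, let
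\[O_{\dot x,p}:=\{u\in\PP_s\mid u\cup p\Vdash\dot x\in\dot Y\}.\]
Let $D_{\dot x,p}$ be the dense open set of conditions in $\PP_s$ that are in $O_{\dot x,p}$ or are incompatible with all its members. Apply Lemma \ref{red} at $\nu$ to these sets to get $q$ and $Z$, and put
\[\dot Y':=\{(\dot x,w)\in B\times\PP^{\leq\nu}\mid w\cup q^{>\nu}\Vdash\dot x\in\dot Y\}.\]
This name is supported by $s$, and its value is a subset of $Y$ because $q\in G$.

Conversely, let $\dot x\in\dom\dot X$ with $\dot x^G\in Y$, and let $r$ be a support of $\dot x$ of height $\leq\chi$. By Lemma \ref{hom}, some condition in $G_{s\cup r}$ forces $\dot x\in\dot Y$. Write it as $u\cup p$ with $u\in\PP_s$ and $\dom p\cap[s]=\emptyset$. All coordinates of $[s\cup r]$ of height $>\chi$ lie in $[s]$, so $p\in\PP^{\leq\chi}$. Take $z\in Z\cap G$ with $z\cup q\in D_{\dot x,p}$. This condition is compatible with $u\in O_{\dot x,p}$, so it belongs to $O_{\dot x,p}$. Then $w:=z\cup q^{\leq\nu}\cup p$ is in $G$, and $(\dot x,w)\in\dot Y'$.
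\end{proof}

The following is an instance of the preservation of $DC$ by proper forcing; compare \cite{Ka}.

\begin{prop}\label{dc}
If $\eta=\omega_1$, then $N\vDash DC$.
\end{prop}

\begin{proof}
Let $R\in N$ be a relation on a nonempty set $X=\dot X^G$, with $\dot X\in HS$, in which every element has a successor. Take $\chi$ such that $\dot X$ is a $\PP^{\leq\chi}$-name and $R\in V[G^{\leq\chi}]$. In this model of $ZFC$, choose names $\dot x_n\in\dom\dot X$ for $n<\omega$ whose values form an infinite $R$-path in $X$.

The forcing $\PP^{\leq\chi}$ is the product of a ccc forcing, namely the block and column parts of height $\omega$, with a countably closed forcing. By Easton's lemma \cite[Lemma 15.19]{J}, the sequence $(\dot x_n\mid n<\omega)$ lies in the ccc extension. So its range is covered by a countable set $B\subseteq\dom\dot X$ in $V$.

The names in $B$ have a common support. Hence $X_0:=X\cap\{\dot x^G\mid\dot x\in B\}$ belongs to $N$ and is countable there. If the tree of finite $R$-paths in $X_0$ had no infinite branch in $N$, it would have a rank function in $N$. This contradicts the existence of the path above.
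\end{proof}

\section{$h^N(\kappa)=H(\kappa)$ and $\theta^N(\kappa)=F(\kappa)$ for all $\kappa$.}

\begin{prop}\label{h}
$h^N(\kappa)=H(\kappa)$ for all $\kappa\in\Card$.
\end{prop}

\begin{proof}
An injection $\lambda\to\pw(\kappa)$ is coded by a set of ordinals. By Lemma \ref{approx}, a cardinal $\lambda$ therefore injects into $\pw(\kappa)$ in $N$ if and only if $\lambda\leq(2^\kappa)^{V[G_s]}$ for some $s$. By Corollary \ref{mild}, this means that $\lambda\leq(\kappa+|S^{\leq\kappa}|)^\kappa$ for some small $S$. By (S1), \eqref{arith} and Lemma \ref{small}, this is equivalent to $\lambda<H(\kappa)$.
\end{proof}

\begin{prop}\label{lower}
$\theta^N(\kappa)\geq F(\kappa)$ for all $\kappa\in\Card$.
\end{prop}

\begin{proof}
If $\delta$ is $\omega$ or a successor cardinal, let
\[\dot a(\delta,n):=\{(\check\imath,\{(c(\delta,n,i),1)\})\mid i<\delta\}.\]
This names the Cohen subset of $\delta$ in column $n$.

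Now let $\kappa$ be an uncountable limit cardinal, and let $I$ be the set consisting of $\omega$ and the successor cardinals below $\kappa$. For $n<\eta$, let $\Gamma_n$ be the set of all $g:I\to\eta$ in $V$ that take fewer than $\eta$ values and are eventually equal to $n$. The \emph{germ} of column $n$ at $\kappa$ has the name
\[\dot a(\kappa,n):=\big\{(\dot a(\delta,g(\delta))\mid\delta\in I)^\bullet\ \big|\ g\in\Gamma_n\big\}^\bullet.\]
For $\pi\in\Aut$, the map sending $g$ to $\delta\mapsto\pi_\delta(g(\delta))$ is a bijection from $\Gamma_n$ onto $\Gamma_{\pi_\kappa(n)}$. Thus, for every $\kappa\in\Card$,
\[\pi\dot a(\kappa,n)=\dot a(\kappa,\pi_\kappa(n)).\]
All these names are in $HS$, since each sequence name involves fewer than $\eta$ columns.

By genericity, the Cohen sets are pairwise distinct. So the germs at a limit cardinal $\kappa$ are nonempty and pairwise disjoint, and their members are canonically coded by subsets of $\kappa\times\kappa$. Hence, for every $\kappa\in\Card$, the set $A_\kappa:=\{\dot a(\kappa,n)^G\mid n<\eta\}$ is a surjective image of $\pw(\kappa)$ in $N$.

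For an infinite cardinal $\lambda<F(\kappa)$, the name
\[\big\{\big((\dot a(\kappa,n),\check\xi)^\bullet,\ \{(l(\kappa,\lambda,n),\xi)\}\big)\ \big|\ n<\eta,\ \xi<\lambda\big\}\]
is supported by $(\emptyset,\{(\kappa,\lambda)\},\emptyset)$. Its value is a function $A_\kappa\to\lambda$. It is onto, since every condition leaves some $l(\kappa,\lambda,n)$ undefined.
\end{proof}

\begin{prop}\label{upper}
$\theta^N(\kappa)\leq F(\kappa)$ for all $\kappa\in\Card$.
\end{prop}

\begin{proof}
Let $f:\pw(\kappa)\to F(\kappa)$ be in $N$, with a name $\dot f\in HS$ supported by $s=(K,L,S)$. We show that $\rg f$ is the image, in $V[G_s]$, of a set of size less than $F(\kappa)$.

Call a support $r=(K_r,\emptyset,S_r)$ \emph{short} if it has height $\leq\kappa$ and $|S_r|\leq\kappa$. A \emph{test over} a short support $r$ is a pair $(\dot x,p)$ such that
\begin{itemize}
\item $\dot x$ consists of at most $\kappa$ pairs $(\check\imath,z)$ with $i<\kappa$ and $z\in\QQ_r$;
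\item $p\in\PP_{s\cup r}$ and $\dom p\cap[s]=\emptyset$.
\end{itemize}

Enlarge $S^{\leq\kappa}$ to a set $J$ of indices as follows. For each regular $\delta\leq\kappa$, add all indices of height $\delta$ if $H(\delta)\leq\kappa$, and add $\kappa$ new indices of height $\delta$ otherwise. Then $|J|\leq\kappa+|S^{\leq\kappa}|$. For any short $r$, the set $S_r$ can be moved into $J$ by an element of $\Fix(s)$ that only permutes indices. So every test is conjugate under $\Fix(s)$ to a member of
\[T:=\{\text{tests over some short $r$ with }S_r\subseteq J\}.\]

We claim that $|T|<F(\kappa)$. Let $(\dot x,p)\in T$ be a test over $r$. The name $\dot x$ and the unlabelled part of $p$ involve at most $\kappa$ coordinates. These are column coordinates of height $\leq\kappa$ or block coordinates with index in $J$. By (S1) and \eqref{arith}, the number of possibilities is at most
\[(\kappa+\eta+|J|)^\kappa=(\kappa+|S^{\leq\kappa}|)^\kappa<H(\kappa)\leq F(\kappa).\]
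If $l(\mu,\lambda,n)\in\dom p$, then $(\mu,\lambda)\in L$ and $(\mu,n)\in K_r$. So $\mu\leq\kappa$ and $\lambda<F(\mu)\leq F(\kappa)$. Let
\[\lambda^*:=\eta+\sup\{\lambda\mid(\mu,\lambda)\in L\text{ for some }\mu\leq\kappa\}\quad\text{(cardinal sum)}.\]
By \eqref{arith}, $\lambda^*<F(\kappa)$, and there are at most $(\lambda^*)^{<\eta}<F(\kappa)$ possibilities for the label part of $p$. This proves the claim.

In $V[G_s]$, define a partial function $\Phi:T\to F(\kappa)$ by
\[\Phi(\dot x,p)=\xi\quad:\Longleftrightarrow\quad\exists u\in G_s\ \ u\cup p\Vdash\dot f(\dot x)=\check\xi.\]
It is well defined, since $u\cup u'\cup p$ is a condition whenever $u,u'\in G_s$.

Now let $X\subseteq\kappa$ be in $N$ and $f(X)=\xi$. By Lemma \ref{approx} and Corollary \ref{mild}, $X$ has a name $\dot x$ as in the definition of a test, over some short $r$. By Lemma \ref{hom}, some condition in $G_{s\cup r}$ forces $\dot f(\dot x)=\check\xi$. Write it as $u\cup p$, where $u\in G_s$ and $(\dot x,p)$ is a test. Take $\pi\in\Fix(s)$ with $(\pi\dot x,\pi p)\in T$. As $\pi$ fixes $u$ and $\dot f$, we get $\Phi(\pi\dot x,\pi p)=\xi$.

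So $\rg f\subseteq\rg\Phi$. Since $F(\kappa)$ is a cardinal in $V[G_s]$, the function $f$ is not surjective.
\end{proof}

\section{Measurable cardinals.}

\begin{prop}\label{meas}
Let $U\in V$ be a normal measure on $\nu$, and assume {\rm(M$_\nu$)}. Every function $f:\nu\to\Ord$ in $N$ agrees on a set in $U$ with a function in $V$. Consequently, $U$ generates a normal $\nu$-complete ultrafilter in $N$.
\end{prop}

\begin{proof}
By Lemma \ref{approx}, $f$ has a $\PP_s$-name $\dot f$ for some $s=(K,L,S)$. As in Lemma \ref{red}, we may ignore the labels and work in $\QQ_s$. By (S2) and (M$_\nu$), there is an infinite cardinal $\chi<\nu$ such that no height in $(\chi,\nu]$ occurs in $S$. By (S1), $|S^{\leq\chi}|<H(\chi)\leq\nu$. Therefore
\[|\QQ_s^{\leq\delta}|<\nu\quad\text{for all }\delta<\nu.\]
It suffices to show that every $p\in\QQ_s$ has an extension that decides $\dot f(\mu)$ for $U$-almost all $\mu$.

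Build a sequence $(u_\mu)$ as in Lemma \ref{fusion}, with $u_\mu:=p$ for $\mu\leq\chi$. At a stage $\mu\geq\chi$, choose $d_\mu\leq u_\mu$ deciding $\dot f(\mu)$, and put
\[z_\mu:=d_\mu^{\leq\mu},\qquad u_{\mu^+}:=u_\mu\cup d_\mu^{>\mu}.\]
Let $q$ be the union of the $u_\mu$. Later stages do not change heights $\leq\mu$, so $q^{\leq\mu}\subseteq z_\mu$ and $d_\mu\subseteq z_\mu\cup q$.

For each infinite cardinal $\delta<\nu$, the restriction $z_\mu^{\leq\delta}$ has a constant value $w_\delta$ for $U$-almost all $\mu$, by $\nu$-completeness. The $w_\delta$ are restrictions of one another. Their union $z$ is a condition in $\QQ_s$, because its block part is that of $w_\chi$ and the columns have full support.

By normality, $U$-almost every $\mu$ is an inaccessible cardinal above $\chi$ with $z_\mu^{\leq\delta}=w_\delta$ for all $\delta<\mu$. No condition in $\QQ_s$ has a coordinate of such a height $\mu$, so $z_\mu=z^{\leq\mu}$. It follows that $z\cup q$ is a condition below $p$ that extends $d_\mu$ for $U$-almost all $\mu$. This proves the first statement.

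Applying it to characteristic functions shows that $U$ generates an ultrafilter in $N$. Applying it to regressive functions shows that this ultrafilter is normal. Finally, let $(X_j\mid j<\gamma)\in N$ with $\gamma<\nu$ be a sequence of members of the ultrafilter. Send $\mu$ to the least $j$ with $\mu\notin X_j$, or to $\gamma$ if there is none. This function is constant on a set in $U$, and the constant value must be $\gamma$. So the ultrafilter is $\nu$-complete.
\end{proof}

Theorem \ref{A} follows from Lemma \ref{approx} and Propositions \ref{zf}--\ref{meas}.

\section{Restrictions on $h$ and $\theta$.}

In this section we work inside an arbitrary model $N\vDash ZF$ that is a cofinality-preserving extension of some $V\vDash ZFC$.

Given a set of ordinals $x\in N$ and a large limit ordinal $\chi$, let $y$ be a set of ordinals coding both $x$ and the level $V_\chi$ of $V$. Then $L[y]$ is a model of $ZFC$ that contains $x$ and has the correct cardinals and cofinalities below $\chi$. The same holds for $L[y,U]$, where $U$ is an ultrafilter on an ordinal. We call such models \emph{correct}, always taking $\chi$ above the cardinals under discussion. In any inner model $W$ of $ZFC$ we have $(2^\mu)^W<h(\mu)$.

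We also recall that a measurable cardinal $\nu$ does not inject into $\pw(\mu)$ for any $\mu<\nu$. Indeed, given $(x_\alpha\mid\alpha<\nu)$ in $\pw(\mu)$, the truth value of $i\in x_\alpha$ is constant almost everywhere for each $i<\mu$. By $\nu$-completeness, $x_\alpha$ is then constant almost everywhere.

\begin{proof}[Proof of Theorem \ref{B}]
1. Monotonicity and $h\leq\theta$ are clear, and $\kappa^+$ injects into $\pw(\kappa)$ already in $V$. If $\lambda$ injects into $\pw(\kappa)$, then so does the set of functions $\kappa\to\lambda$ of $V$, since $\pw(\kappa)^\kappa$ is equinumerous with $\pw(\kappa)$. If $\cf\lambda\leq\kappa$, this set has size at least $\lambda^+$ in $V$, by K\"onig's Theorem. This gives (A2).

The deduction of (D) is as in \cite[section 2]{FK2}. By countable choice, we can choose injections $\lambda_n\to\pw(\kappa)$, or surjections $\pw(\kappa)\to\lambda_n$, for countably many $\lambda_n$ at once. They combine into such a map for $\sup_n\lambda_n$. So $h(\kappa)$ and $\theta(\kappa)$ have uncountable cofinality. Also by countable choice, a surjection $\pw(\kappa)\to\lambda$ induces a surjection from $\pw(\kappa)^\omega$ onto the set of all functions $\omega\to\lambda$. If $\cf\lambda=\omega$, the functions that lie in $V$ already map onto $\lambda^+$.

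2. We use the following consequence of $ZFC+SCH$ \cite[Theorem 5.22]{J}. For singular $\kappa$, we have $2^\kappa=2^{<\kappa}$ if the continuum function is eventually constant below $\kappa$, and $2^\kappa=(2^{<\kappa})^+$ otherwise.

Let $\kappa$ be singular with $\sigma:=H^-(\kappa)<H(\kappa)$, and let $\lambda$ be any cardinal with $\sigma\leq\lambda<H(\kappa)$. Take a correct model $W$ that contains an injection $\lambda\to\pw(\kappa)$, and compute cardinal powers in $W$. For $\mu<\kappa$ we have
\[2^\mu<H(\mu)\leq\sigma\leq\lambda\leq2^\kappa.\]
So the continuum function of $W$ is not eventually constant below $\kappa$. With $\tau:=2^{<\kappa}$, we get $\cf\tau=\cf\kappa$ and $\tau\leq\sigma\leq2^\kappa=\tau^+$.

If $\sigma=\tau^+$, then $H(\mu)=\tau^+$ for some $\mu$ with $\cf\kappa\leq\mu<\kappa$, contradicting (A2). So $\sigma=\tau$, and $\lambda\leq\sigma^+=2^\kappa<H(\kappa)$. Since $\lambda$ was arbitrary, (A3)(a) follows.

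Assume also that $\cf\kappa>\omega$ and that $H$ is not eventually constant below $\kappa$. For every $\mu'<\kappa$ we have $H(\mu')<\tau$, so there is a least $\mu''<\kappa$ with $H(\mu')\leq2^{\mu''}$. The limit cardinals $\mu<\kappa$ closed under $\mu'\mapsto\mu''$ form a club. Each of them satisfies $H^-(\mu)\leq2^\mu<H(\mu)$. This is (A3)(b).

3. We noted above that $H(\mu)\leq\nu$ for $\mu<\nu$. If $H(\nu)>\nu^{++}$, take a correct model $L[y,U]$, where $U$ is a measure on $\nu$ and $y$ codes an injection $\nu^{++}\to\pw(\nu)$. In it, $\nu$ is measurable and $2^\nu>\nu^+$.
\end{proof}

For Theorem \ref{C} we need a fine measure that lives on a well-ordered family. The argument is that of Ketonen and Solovay, with $V$ supplying the necessary choices. Under $DC$, the ultrapower of an ordinal by a countably complete ultrafilter is well-ordered.

\begin{lem}\label{fine}
Assume $DC$. Let $\kappa$ be strongly compact and let $\mu\geq\kappa$ be regular. There are a $\kappa$-complete ultrafilter $D$ on $\mu$ and a sequence $(a_\alpha\mid\alpha<\mu)$ in $[\mu]^{<\kappa}$ such that each $i<\mu$ belongs to $a_\alpha$ for $D$-almost all $\alpha$.
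\end{lem}

\begin{proof}
Let $U$ be a fine $\kappa$-complete ultrafilter on $[\mu]^{<\kappa}$. Among the functions $[\mu]^{<\kappa}\to\mu$ that exceed every constant modulo $U$, of which $a\mapsto\sup a$ is one, let $f$ be least modulo $U$. Let $D$ be the image of $U$ under $f$. By minimality, every function that is regressive $D$-almost everywhere is bounded below $\mu$ on a set in $D$.

The function $a\mapsto\sup(a\cap f(a))$ also exceeds every constant, so it equals $f$ almost everywhere. Hence $D$-almost every $\alpha$ is a limit ordinal of cofinality $<\kappa$. Choose in $V$, for all such $\alpha$, a cofinal set $C_\alpha\subseteq\alpha$ of size $<\kappa$. For other $\alpha$ put $C_\alpha:=\emptyset$.

Define an increasing continuous sequence $(\xi_i\mid i<\mu)$ in $\mu$, starting with $\xi_0:=0$. Let $\xi_{i+1}$ be least such that $C_\alpha$ meets $[\xi_i,\xi_{i+1})$ for $D$-almost all $\alpha$. It exists because $\alpha\mapsto\min(C_\alpha\setminus\xi_i)$ is regressive almost everywhere. Put $a_\alpha:=\{i<\mu\mid C_\alpha\cap[\xi_i,\xi_{i+1})\neq\emptyset\}$.
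\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The cardinal $\kappa$ is measurable, as witnessed by the image under $\sup$ of a fine measure on $[\kappa]^{<\kappa}$. Apply Lemma \ref{fine} with $\mu:=\lambda^+$. For $c\subseteq\lambda$ and $\alpha<\mu$, define the \emph{trace}
\[c_\alpha:=\{\otp(a_\alpha\cap i)\mid i\in c\cap a_\alpha\},\]
a bounded subset of $\kappa$. If $c\neq c'$, then $c_\alpha\neq c'_\alpha$ for $D$-almost all $\alpha$.

The traces of a fixed $c$ are well-ordered by their first occurrence. For each $\tau<\kappa$, those that lie in $\pw(\tau)$ have order type $<\kappa$, because $\kappa$ is measurable. So $c$ has at most $\kappa$ traces.

For $x:\kappa\to\pw(\kappa)$, let $Y_x$ be the set of all $c\subseteq\lambda$ whose traces all lie in $\rg x$. We have just seen that these sets cover $\pw(\lambda)$. For $c\in Y_x$, let $g_{x,c}(\alpha)$ be the least $\beta$ with $x(\beta)=c_\alpha$. Then $c\mapsto[g_{x,c}]_D$ injects $Y_x$ into the ultrapower of $\kappa$ by $D$. Thus $Y_x$ has a well-ordering that is defined uniformly from $x$. Its order type $o(x)$ is less than $h(\lambda)$. Note that the set of all $x$ is equinumerous with $\pw(\kappa)$.

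1. Let $\varphi:\pw(\lambda)\to\gamma$ be onto. For $\xi<h(\lambda)$, let
\[R_\xi:=\{\varphi(c)\mid c\text{ is the $\xi$-th element of some }Y_x\}.\]
If nonempty, this set of ordinals is an image of $\pw(\kappa)$, so its order type is less than $\theta(\kappa)$. Since $\gamma=\bigcup_\xi R_\xi$, the ordinal $\gamma$ injects into $h(\lambda)\times\theta(\kappa)$.

2. The range of $x\mapsto o(x)$ has order type less than $\theta(\kappa)$. Under the present hypothesis, it is therefore bounded by some $\beta<h(\lambda)$. Then every $\gamma$ as in 1 injects into $\beta\times\theta(\kappa)$, so $\gamma<h(\lambda)$.

3. The cardinal $\lambda^{++}$ is regular and greater than $\theta(\kappa)$. By 2, it suffices to show that $h(\lambda)=\lambda^{++}$. Given an injection of an ordinal $\gamma$ into $\pw(\lambda)$, take a correct model $W=L[y,D]$ containing this injection and $(a_\alpha\mid\alpha<\mu)$. In $W$, the cardinal $\lambda$ is a singular strong limit and $[\lambda^+]^{<\kappa}$ carries a fine $\kappa$-complete ultrafilter.

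By Solovay's theorem \cite{So}, $W$ satisfies $\delta^{<\kappa}=\delta$ for every regular $\delta$ with $\kappa\leq\delta\leq\lambda^+$. So in $W$, we have $2^\rho=\rho^{\aleph_0}=\rho^+$ for every strong limit $\rho\in(\kappa,\lambda]$ of cofinality $\omega$. If $\cf\lambda>\omega$, these $\rho$ are stationary in $\lambda$, and Silver's Theorem \cite[Theorem 8.12 and Lemma 8.14]{J} applies. In either case $2^\lambda=\lambda^+$ in $W$, and so $\gamma<\lambda^{++}$.
\end{proof}

\section{Discussion and Remarks.}

In $ZFC$, the $GCH$ cannot first fail at a measurable cardinal. Apter \cite{Ap} showed that reflection of the $GCH$ can fail without choice, starting from a supercompact cardinal. For the $\theta$-function, a single measurable cardinal $\nu$ is enough. By Theorem \ref{A}, $ZF+DC$ is consistent with $\nu$ being measurable, $\theta(\mu)=\mu^{++}$ for all $\mu<\nu$, and $\theta(\nu)$ as large as we like. On the other hand, suppose that $F(\mu)=\mu^{++}$ for $\mu<\nu^{+\omega}$ and $F(\nu^{+\omega})>\nu^{+\omega+2}$. By Theorem \ref{C}, $\nu$ is not strongly compact in any cofinality-preserving model of $ZF+DC$ with $\theta=F$.

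We do not classify the pairs $(h,\theta)$ that can occur when $SCH$ fails in an inner model. Every model of $ZFC$ is an instance of that problem, so it contains the singular cardinals problem of $ZFC$. We also do not know whether the $GCH$ can be omitted from Theorem \ref{A}, assuming that $H$ and $F$ lie above the continuum function of $V$ and are suitably closed under its cardinal arithmetic. Finally, the proof of Theorem \ref{C} uses $DC$ only to see that ultrapowers of ordinals are well-ordered. We leave open whether, without $DC$, a strongly compact cardinal is compatible with an arbitrary $\theta$-function.

\end{document}
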